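\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{{\mathbb P}}
\renewcommand{\H}{{\mathbb H}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Hcal}{{\mathcal H}}
\newcommand{\Lcal}{{\mathcal L}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}

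\begin{document}

\title{Propagation of chaos for maxima of Dyson Brownian motion at every vanishing interaction strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the largest of $N$ Brownian particles with logarithmic repulsion of strength $\beta$ to the largest of $N$ independent McKean--Vlasov particles. The two laws agree up to a power of $\beta$, plus a term that is small unless the top few particles start in isolation. The constants do not depend on $N$, the time, or the initial configuration. Propagation of chaos for maxima therefore holds whenever $\beta\to0$, far beyond the mean-field scaling $\beta=O(1/N)$, and we show that it fails for every fixed $\beta>0$. In particular, the Gaussian $\beta$-ensemble has Gumbel and Poisson edge statistics throughout the regime $1/N\ll\beta\ll1$, as predicted by Allez and Dumaz and by Lambert. The proof follows the McKean--Vlasov forecast of the extremes along the particle system, using a representation of its linear response as a probability density.
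\end{abstract}

\section{Introduction}

How strongly can diffusive particles interact before their maximum ceases to behave like that of an i.i.d.\ sample? We answer this question for Dyson Brownian motion, the system
\begin{equation}\label{DBM}
dX^i_t=dW^i_t+\frac\beta2\sum_{l\ne i}\frac{dt}{X^i_t-X^l_t},\qquad X^1_t\ge\dots\ge X^N_t,
\end{equation}
driven by independent standard Brownian motions, with interaction strength $\beta>0$. The corresponding McKean--Vlasov equation is
\begin{equation}\label{MKV}
dZ_t=dW_t+\frac{N\beta}2\,\mathrm{p.v.}\!\!\int\frac{\mu_t(d\xi)}{Z_t-\xi}\,dt,\qquad \mu_t=\mathrm{Law}(Z_t).
\end{equation}
The classical mean-field scaling keeps $N\beta$ bounded.

For drifts that depend on the empirical measure through a fixed kernel with sub-Gaussian moments, Kolliopoulos, Larsson and Zhang \cite{KLZ} proved \emph{propagation of chaos for maxima}: the top particle has the same limit law as the maximum of $N$ independent McKean--Vlasov particles. This has since been extended to point processes \cite{KLZ2}, to a special model with interaction in the noise \cite{KSX}, and to games \cite{BK}. Dyson Brownian motion appears in \cite{KLZ} as a contrasting case, because at $\beta=2$ its top particle has Tracy--Widom fluctuations.

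Two features separate \eqref{DBM} from these works. The kernel is singular, and the total coupling $N\beta$ may be arbitrarily large. The second makes the particles far from independent. If they all start at zero, for instance, their sum at time $T$ has variance $NT$, whereas the sum of $N$ copies of $Z_T$ has variance $NT(1+N\beta/2)$. Our main result says that the extremes do not feel these correlations as long as $\beta$ itself is small. Here is a qualitative form; the quantitative statement, which covers any fixed number of top particles, is Theorem~\ref{T_precise}.

\begin{theorem}\label{T_main}
Let $N\to\infty$, and let $\beta$, $T$ and the deterministic initial configuration depend on $N$. Suppose that the number of particles starting within $o(\sqrt T)$ of the top one tends to infinity, and let $\mu_0$ be the initial empirical measure. If $\beta\to0$, then
\[
\sup_{y\in\R}\left|\P\Big(\max_{i\le N}X^i_T\le y\Big)-\mu_T((-\infty,y])^N\right|\to0.
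\]
For each fixed $\beta>0$ this conclusion is false, already when all particles start at zero.
\end{theorem}

Three comments put the result in context.

First, it settles an open problem on random matrices. Started from zero, $X_1$ is the Gaussian $\beta$-ensemble. Its largest eigenvalue has Tracy--Widom fluctuations for fixed $\beta$ \cite{RRV}. Gumbel fluctuations were proved by Pakzad \cite{Pak} for $\beta\ll1/(N\log N)$ and by Lambert \cite{Lam} when $N\beta$ has a finite limit. Allez and Dumaz \cite{AD} and Dumaz and Labb\'e \cite{DL} obtained Gumbel and Poisson limits when first $N\to\infty$ and then $\beta\to0$. For the joint limit $1/N\ll\beta\ll1$, Gumbel fluctuations were conjectured in \cite{AD} (for $N\beta\gtrsim\log N$) and in \cite{Lam}. Corollary~\ref{C_GbE} proves this in the whole range, with explicit normalizing constants.

Second, the initial configuration needs no regularity, and the empirical measures need not converge. Corollary~\ref{C_iid} gives a version with i.i.d.\ initial conditions, as in \cite{KLZ}.

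Third, the theorem reduces the limit law of the maximum to a question about the tail of $\mu_T$. We work out that tail only for the Gaussian $\beta$-ensemble. The proof also uses an identity specific to the logarithmic interaction, and it does not cover nonlinear external drifts.

Among related recent works, \cite{DLP} studies mesoscopic fluctuations in the regime $1/N\ll\beta\ll1$, and \cite{HXX} studies dynamical edge universality at fixed $\beta$.

After the outline below, Section~\ref{S_results} states the results and Section~\ref{S_examples} derives the two corollaries. The key lemmas are stated in Section~\ref{S_lemmas} and proved in Section~\ref{S_lemma_proofs}. Section~\ref{S_proof} proves the main theorem. We write $[n]=\{1,\dots,n\}$, $\H$ for the open upper half-plane, and
\[
\theta=\beta/2,\qquad\gamma=N\theta.
\]
The notation $a\lesssim b$ means $a\le Cb$, where $C$ depends at most on the number $r$ of top particles considered.

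\subsection{Outline of the proof of Theorem~\ref{T_main}.}

Fix a level $y$. At each time $t<T$, restart the McKean--Vlasov flow from the current configuration, and let $U_t$ be the number of particles it predicts above $y$ at time $T$. Then $U_0=N\mu_T((y,\infty))$, and $U_T$ is the true count. Differentiating the limiting flow along the particle system is a known route to propagation of chaos \cite{MM,CST}. The difficulty here is to bound the derivatives independently of $N\beta$.

The flow is linearized by the Cole--Hopf, or Markov--Krein, transform; see \cite{CL,MP,NTT}. From this we deduce that $\partial U/\partial x_i=f(x_i)$, where $f$ is the density of an explicit infinitely divisible law. Let $q_i$ be the value of its distribution function at $x_i$. One may think of $q_i$ as the chance that particle $i$ ends above $y$. We interpolate between $e^{-U_0}$ and the indicator of $\{X^1_T\le y\}$ by
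\[
V_t=e^{-U_t}\prod_iF(q_i),
\]
where $F(q)=(1-q)e^q$, except that $F=1$ near zero. With this choice the leading It\^o terms cancel.

The remaining drift is controlled by two facts. One is an exact formula for the Gram matrix of the linear response, which replaces the local laws usually needed for \eqref{DBM}. The other is that the top $\theta^{-5/6}$ particles have total influence $\sum q_i\lesssim1+U$, because removing them cannot make the forecast negative. Together they bound the drift by $\theta^c/(T-t)$. This is not integrable, so we finally show that each level has a single relevant time scale, away from which the bound improves by a power.

\section{Assumptions and main results}\label{S_results}

For every $\beta>0$ and every initial point $x_1\ge\dots\ge x_N$, equation \eqref{DBM} has a unique strong solution, and each $1/(X^i_t-X^l_t)$ is almost surely locally integrable in time \cite[Theorem~3.1]{CL}. In particular It\^o's formula applies, and the particles are distinct at almost every time.

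For a finite measure $m$ on $\R$ with finite second moment, put
\[
\Phi_m(w)=\exp\left(-\int\log(w-\xi)\,m(d\xi)\right),\qquad w\in\H,
\]
with the principal logarithm. If $h$ is holomorphic on $\H$ and grows polynomially on closed horizontal strips in $\H$, let $P_0h=h$ and
\[
P_\tau h(z)=\frac1{\sqrt{2\pi\tau}}\int_{\R+\ii}e^{-(z-w)^2/2\tau}h(w)\,dw,\qquad\tau>0.
\]
This is an entire function, and the contour may be moved within $\H$. Testing the Fokker--Planck equation of \eqref{MKV} against $\log(w-\cdot)$, with the interaction term symmetrized as usual, shows that $\Phi_{\gamma\mu_t}$ is a bounded solution of the heat equation on each horizontal line in $\H$. Hence
\begin{equation}\label{flow}
\Phi_{\gamma\mu_t}=P_t\Phi_{\gamma\mu_0}.
\end{equation}
By Lemma~\ref{L_flow}, this determines a probability measure $\mu_t$ for every compactly supported $\mu_0$. We take \eqref{flow} as the definition of the McKean--Vlasov marginals.

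The initial configuration enters our bound only through
\[
\Delta=\min_{l\in[N]}\left(\frac1l+\frac{x_1-x_l}{\sqrt T}\right).
\]

\begin{theorem}\label{T_precise}
For each $r\in\N$ there are constants $C_r,c_r>0$ with the following property. Let $N\ge r$, $\beta>0$, $T>0$ and $X_0=x$ be arbitrary, and let $\mu_0=\frac1N\sum_i\delta_{x_i}$. Let $Z^{(1)}\ge\dots\ge Z^{(N)}$ be an ordered i.i.d.\ sample from $\mu_T$. Then
\[
\sup_{y\in\R^r}\left|\P\big(X^j_T\le y_j,\ j\in[r]\big)-\P\big(Z^{(j)}\le y_j,\ j\in[r]\big)\right|\le C_r(\beta+\Delta)^{c_r}.
\]
For $r=1$ the right-hand side can be replaced by $C_1(\beta^{1/101}+\Delta)$.
\end{theorem}

When $x=0$ and $T=1$, the vector $X_1$ has the law of the ordered Gaussian $\beta$-ensemble (see e.g.\ \cite{RV}), with density proportional to
\[
\prod_{i<l}|\xi_i-\xi_l|^\beta\prod_ie^{-\xi_i^2/2}.
\]

\begin{corollary}\label{C_GbE}
Let $x=0$, $T=1$ and $N\to\infty$.
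\begin{enumerate}
\item[(i)] Suppose $\beta\to0$ and $N\beta\to\infty$. Put $E=\sqrt{2N\beta-2}$, and define $b_N>E$ and $a_N$ by
\[
\int_E^{b_N}\sqrt{s^2-E^2}\,ds=\log\frac1{\pi\beta},\qquad a_N=(b_N^2-E^2)^{-1/2}.
\]
Then for every $r$, the vector $((X^j_1-b_N)/a_N)_{j\in[r]}$ converges in law to the $r$ largest points of a Poisson process with intensity $e^{-s}ds$. In particular, $\P(X^1_1\le b_N+a_Ns)\to\exp(-e^{-s})$.
\item[(ii)] If $\beta>0$ is fixed, then $\liminf_N\sup_y|\P(X^1_1\le y)-\P(Z^{(1)}\le y)|>0$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{C_iid}
Let $\nu$ be a probability measure on a compact interval, with density bounded below on that interval by a positive constant. Let $X_0$ be an ordered i.i.d.\ sample from $\nu$, independent of the Brownian motions, and let $\nu_T$ be given by \eqref{flow} with initial law $\nu$. If $T$ is fixed, $N\to\infty$ and $\beta\to0$, then
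\[
\sup_y\left|\P(X^1_T\le y)-\nu_T((-\infty,y])^N\right|\to0.
\]
\end{corollary}

\begin{remark}
We have not optimized the exponents. Some term like $\Delta$ is needed even without interaction. If $N\ge2$ and one particle starts far above the others, then an i.i.d.\ sample from $\mu_0$ misses it with probability at least $1/4$.
\end{remark}

\section{Examples}\label{S_examples}

The following two examples prove Corollaries~\ref{C_GbE} and~\ref{C_iid}.

\begin{example}[Gaussian $\beta$-ensemble]
Let $x=0$ and $T=1$, so that $\Delta=1/N$, and suppose $\gamma\to\infty$. Since $P_1[wh]=(z+\partial_z)P_1h$, the function $\varphi=P_1[w^{-\gamma}]$ solves $\varphi''+z\varphi'+\gamma\varphi=0$; compare \cite{ABG}. Put $\ell=(2/E)^{1/3}$, $z=E+\ell t$ and $\Psi(t)=e^{z^2/4}\varphi(z)$. Then
\[
\Psi''=\Omega\Psi,\qquad\Omega(t)=t+\ell^4t^2/4.
\]
For real $t$, \eqref{flow} gives $\Psi=|\Psi|e^{-\ii\vartheta}$ with $\vartheta(t)=\pi\gamma\mu_1((E+\ell t,\infty))$.

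The function $g=\Psi'/\Psi=\ell\big(z/2-\gamma\int(z-\xi)^{-1}\mu_1(d\xi)\big)$ maps $\H$ into itself, so $|g'(\ii)|\le|g(\ii)|$ by the Schwarz--Pick lemma. As $g'+g^2=\Omega$, the value $g(\ii)$ stays bounded. Along subsequences, $\Psi/\Psi(\ii)$ therefore converges locally uniformly to a nonzero solution of Airy's equation. The limit is bounded on the positive imaginary axis, because $|\Psi(\ii\eta)|$ decreases in $\eta$. It is thus a multiple of $\Ai(e^{-2\pi\ii/3}t)$, or equivalently of $\Bi-\ii\Ai$. Locally uniformly on $\R$ we obtain
\begin{equation}\label{airy}
g\to\frac{\Bi'-\ii\Ai'}{\Bi-\ii\Ai},\qquad-\vartheta'=\Im g\to\frac1{\pi(\Ai^2+\Bi^2)}.
\end{equation}

For large $t$ we use the Liouville--Green theorem \cite[Chapter~6, Theorem~2.1]{Olv}. For $t_1\ge1$ we have $\int_{t_1}^\infty\Omega^{-1/4}|(\Omega^{-1/4})''|\lesssim t_1^{-3/2}$, uniformly in $\ell$. The theorem then provides solutions on $[t_1,\infty)$ with
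\[
w_\pm=\Omega^{-1/4}e^{\pm\int_0^t\sqrt\Omega}\,(1+O(t_1^{-3/2})),\qquad w_\pm'=\pm\Omega^{1/4}e^{\pm\int_0^t\sqrt\Omega}\,(1+O(t_1^{-3/2})).
\]
Let first $\gamma\to\infty$ and then $t_1\to\infty$. By \eqref{airy}, $g(t_1)\sim\sqrt{\Omega(t_1)}$. Hence $\Psi(t)/\Psi(t_1)\sim w_+(t)/w_+(t_1)$ uniformly in $t\ge t_1$. The Wronskian $-\vartheta'|\Psi|^2$ is constant, and $\pi\Bi(t_1)^2\sim t_1^{-1/2}\exp(\frac43t_1^{3/2})$. It follows that $-\vartheta'(t)\sim\sqrt{\Omega(t)}\exp(-2\int_0^t\sqrt\Omega)$, uniformly in $t\ge t_1$. Integrating gives
\begin{equation}\label{tail}
N\mu_1((y,\infty))\sim\frac1{\pi\beta}\exp\left(-\int_E^y\sqrt{s^2-E^2}\,ds\right)\quad\text{whenever }\gamma\to\infty,\ \frac{y-E}\ell\to\infty.
\end{equation}

If $\beta\to0$, then $t_N=(b_N-E)/\ell\to\infty$. Since $a_N=\ell/(2\sqrt{\Omega(t_N)})$ and $0\le\Omega'/\Omega\le2/t$, \eqref{tail} yields $N\mu_1((b_N+a_Ns,\infty))\to e^{-s}$. This is the classical condition for the Poisson limit of the i.i.d.\ order statistics, so Theorem~\ref{T_precise} gives (i). When $N\beta\gg(\log N)^{5/2}$ one may replace $t_N$ by $(\frac34\log\frac1{\pi\beta})^{2/3}$, which agrees with the centering for the iterated limit in \cite{AD,DL}.

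Now fix $\beta$. By \eqref{airy} and \eqref{tail},
\[
\P(Z^{(1)}\le E+\ell t)\to\exp\left(-\frac1{\pi^2\theta}\int_t^\infty\frac{ds}{\Ai(s)^2+\Bi(s)^2}\right).
\]
The exponent is of order $|t|^{3/2}$ as $t\to-\infty$. On the other hand, it is shown in \cite{RRV} that $(X^1_1-E)/\ell$ converges in law to $\theta^{2/3}TW_\beta$, where $\log\P(TW_\beta<-a)\sim-\beta a^3/24$ as $a\to\infty$. The two limit laws differ, which proves (ii).
\end{example}

\begin{example}[I.i.d.\ initial conditions]
Here we use the lemmas of Section~\ref{S_lemmas}, with $\tau=T$. Condition on $X_0=x$, let $\mu_0$ be the empirical measure, and put $U(y)=N\mu_T((y,\infty))$. The lower bound on the density of $\nu$ implies that the uniform distance $h$ between the quantile functions of $\mu_0$ and $\nu$ is $O_\P(N^{-1/2})$, and that $\Delta\to0$ in probability.

By Lemma~\ref{L_density}, moving an initial atom to the right does not decrease the mass above $y$ at time $T$. Approximating by measures with many equal atoms, and using Lemma~\ref{L_flow} and translation invariance, we get
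\[
U(y+h)\le N\nu_T((y,\infty))\le U(y-h).
\]
Lemmas~\ref{L_density}, \ref{L_pointwise} and~\ref{L_removal} give
\[
|U'(y)|^2=\Big(\sum_if_i\Big)^2\le N\sum_if_i^2\lesssim\frac NT(1+U(y))^{3/2}(\Delta+\theta)^{1/4}.
\]
Thus $e^{-U}$ has Lipschitz constant $o_\P(\sqrt N)$. Consequently $\mu_T((-\infty,y])^N-\nu_T((-\infty,y])^N\to0$ uniformly in $y$, in probability. Applying Theorem~\ref{T_precise} conditionally on $X_0$ proves Corollary~\ref{C_iid}.
\end{example}

\section{Key lemmas}\label{S_lemmas}

Let $\Lcal=\frac12\sum_i\partial_i^2+\theta\sum_{i\ne l}(x_i-x_l)^{-1}\partial_i$ be the generator of \eqref{DBM}, where $\partial_i=\partial/\partial x_i$. For $m=\theta\sum_i\delta_{x_i}$, differentiation and symmetrization in $(i,l)$ give
\begin{equation}\label{dual}
\partial_i\Phi_m(w)=\frac{\theta\,\Phi_m(w)}{w-x_i},\qquad\Lcal\Phi_m(w)=\frac12\Phi_m''(w).
\end{equation}

\begin{lemma}[the flow]\label{L_flow}
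Let $m$ be a finite measure with compact support, and let $\tau\ge0$. There is a unique measure $m_\tau$, with the same mass and finite second moment, such that $\Phi_{m_\tau}=P_\tau\Phi_m$ on $\H$. It is weakly continuous in $(m,\tau)$ when the support of $m$ stays in a compact set. For $\tau>0$, the function $\varphi=P_\tau\Phi_m$ has no zeros in $\overline\H$, and $m_\tau$ has a continuous density $\rho$.
\end{lemma}

From now on $\tau>0$ and $m=\theta\sum_i\delta_{x_i}$. We write $\Phi=\Phi_m$, and $\|\cdot\|$ for the norm of $L^2(m)$. On $\overline\H$ define
\[
G=-\varphi'/\varphi,\qquad k=-\Im G\ge0,\qquad\omega(z)=z-\tau G(z).
\]
Thus $G(z)=\int(z-\xi)^{-1}m_\tau(d\xi)$ on $\H$, and $k=\pi\rho$ on $\R$. For $z\in\overline\H$, $u\ge0$ and $\xi\in\R$, let
\begin{align}
\chi_z(u)&=\frac{P_\tau[\Phi e^{\ii u\cdot}](z)}{\varphi(z)}=e^{\ii uz-u^2\tau/2}\,\frac{\varphi(z+\ii u\tau)}{\varphi(z)}=\exp\left(\ii\int_0^u\omega(z+\ii s\tau)\,ds\right),\label{chi}\\
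S_z(\xi)&=\frac{P_\tau[\Phi/(\cdot-\xi)](z)}{\varphi(z)}=-\ii\int_0^\infty e^{-\ii u\xi}\chi_z(u)\,du.\label{S}
\end{align}
These identities follow by completing the square and from $1/(w-\xi)=-\ii\int_0^\infty e^{\ii u(w-\xi)}du$. We use the branch $\log\varphi(z)=-\int\log(z-\xi)m_\tau(d\xi)$, which is continuous, hence smooth, in $(\tau,x)$. By \eqref{dual}, $\partial_i\log\varphi(z)=\theta S_z(x_i)$.

Fix a level $y\in\R$. The forecast $U$, the linear functional $\Ecal$, and the function $Q$ are
\[
U=\frac{m_\tau((y,\infty))}\theta=-\frac{\Im\log\varphi(y)}{\pi\theta},\qquad\Ecal[h]=\frac{P_\tau[\Phi h](y)}{\varphi(y)},\qquad Q(\xi)=\Ecal[\log(\cdot-\xi)].
\]
Although $\Ecal$ is defined by an oscillatory integral, it acts as an expectation.

\begin{lemma}[the linear response is a density]\label{L_density}
There is a real random variable $\zeta$ with $\E[e^{\ii u\zeta}]=\chi_y(u)$ for $u\ge0$. Its distribution function $q$ and density $f$ satisfy
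\[
q=\frac{\Im Q}\pi,\qquad f=-\frac{\Im S_y}\pi,\qquad\partial_iU=f(x_i),\qquad\int f\,dm=\rho(y).
\]
Moreover $|S_y|\lesssim\tau^{-1/2}$ and $|f''|\lesssim\tau^{-3/2}$.
\end{lemma}

We write $q_i=q(x_i)$ and $f_i=f(x_i)$. To define the length scale of $m_\tau$ near $y$, put
\[
Y(\eta)=\Im\omega(y+\ii\eta),\qquad A(\eta)=\frac{\eta Y(\eta)}\tau=\frac{\eta^2}\tau+\int\frac{\eta^2\,m_\tau(d\xi)}{(y-\xi)^2+\eta^2}.
\]
The function $A$ increases from $0$ to $\infty$, while $A(\eta)/\eta^2$ and $k(y+\ii\eta)/\eta$ decrease. Define $D$, $L$ and a weight $d$ by
\[
A(D)=10,\qquad L=\tau/D,\qquad d(\xi)=|\xi-\omega(y+\ii D)|.
\]
Then $D\le\sqrt{10\tau}$ and $d\ge Y(D)=10L\ge\sqrt\tau$. By \eqref{chi},
\begin{equation}\label{decay}
|\chi_{y+\ii\eta}(u)|=\exp\left(-\int_\eta^{\eta+u\tau}A(s)\frac{ds}s\right),\qquad\text{so}\qquad|\chi_y(u)|\le\min\{1,(uL)^{-10}\}.
\end{equation}

The next lemma is the source of uniformity in $N$.

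\begin{lemma}[$L^2$ estimates]\label{L_gram}
For $z\in\overline\H$ and $0<\eta\le\eta'$,
\begin{gather}
\|S_z\|^2=2\int_0^\infty k(z+\ii u\tau)|\chi_z(u)|^2du\le\min\left\{\frac1\tau,\frac{k(z)}{\Im z}\right\},\label{G1}\\
\|S_z-S_y\|^2\lesssim|z-y|\,D/\tau^2,\label{G2}\\
A(\eta)/\eta\lesssim(1+A(\eta'))/\eta'.\label{G3}
\end{gather}
For real $z$, the second entry of the minimum in \eqref{G1} is omitted.
\end{lemma}

All error terms will be expressed through the dimensionless quantities
\[
I=\tau\|1/d\|^2,\qquad J=\tau\|f\|^2=\tau\theta\sum_if_i^2,\qquad K=\frac\tau\theta\sup_{\xi\in\R}\sum_l|\partial_lQ(\xi)|^2,
\]
where $\partial_l$ is taken with $\xi$ fixed.

\begin{lemma}[pointwise estimates]\label{L_pointwise}
One has
\[
|S_y|\lesssim\frac1d,\qquad f\lesssim\frac{q^{3/4}}d,\qquad\E\big[(d(\zeta)/L)^{1/3}\big]\lesssim1,\qquad I\lesssim\min\{1,\sqrt\tau\,k(y+\ii\sqrt\tau)\}.
\]
\end{lemma}

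\begin{lemma}[few particles are influential]\label{L_removal}
Let $\theta\le4^{-6}$, $x_1\ge\dots\ge x_N$, and $n_0=\min\{N,\lfloor\theta^{-5/6}\rfloor\}$. Then $\sum_{i\le n_0}q_i\lesssim1+U$. Consequently,
\[
q_i\lesssim(1+U)\Big(\frac1i+\theta^{5/6}\Big),\qquad\tau\sum_{i>n_0}f_i^2\lesssim(1+U)^{3/2}\theta^{1/4},\qquad J\lesssim\theta(1+U)^{3/2}.
\]
If $\tau=T$, then also $q_1\lesssim(1+U)(\Delta+\theta^{5/6})$.
\end{lemma}

These bounds are scale invariant. To integrate in time we also need a gain when $\tau$ is very large or very small. It is measured by
\[
\alpha=\min\{D/\sqrt\tau,\ \sqrt\tau\,k(y+\ii\sqrt\tau)\}\le\sqrt{10}.
\]

\begin{lemma}[gain at extreme time scales]\label{L_scale}
If $\theta U\le1$, then $J+K\lesssim\alpha^{1/2}$.
\end{lemma}

Finally, we evaluate all these objects at $x=X_t$ and $\tau=T-t$.

\begin{lemma}[dynamics]\label{L_ito}
Let $\theta\le1$. For $t<T$,
\begin{align*}
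d\log\varphi(z)&=\theta\sum_iS_z(x_i)\,dW^i-\frac\theta2\Big(\int S_z^2\,dm\Big)dt,\\
dU&=\sum_if_i\,dW^i+b\,dt,\\
dq_i&=f_i\,dW^i+\sum_lc_{il}\,dW^l+\Big(\theta\sum_{l\ne i}\frac{f_l}{x_i-x_l}+b_i\Big)dt,
\end{align*}
where $\tau|b|\le J^{1/2}$, $\tau\sum_lc_{il}^2\le\theta K$, and $\tau|b_i|\lesssim J^{1/2}+\theta K^{1/2}$. If no $X^i_T$ equals $y$, then $U\to\#\{i:X^i_T>y\}$ and $q_i\to\mathbf1_{\{X^i_T>y\}}$ as $t\uparrow T$.
\end{lemma}

\section{Proofs of the key lemmas}\label{S_lemma_proofs}

\subsection{Proof of Lemma~\ref{L_flow}}

We may assume that $m$ has mass $a>0$. Approximate it by measures $m^n$ with $n$ atoms of mass $a/n$ in a fixed compact set. Run \eqref{DBM} from these atoms with $\theta=a/n$, and put $\hat m^n_t=\theta\sum_i\delta_{X^i_t}$. Fix $z\in\H$ and integrate along the horizontal line through $z$. By \eqref{dual}, $P_{\tau-t}\Phi_{\hat m^n_t}(z)$ is a martingale whose quadratic variation is at most $\tau n\theta^2(\Im z)^{-2a-2}\to0$. Hence $\Phi_{\hat m^n_\tau}(z)\to P_\tau\Phi_m(z)$ in probability. Moreover, It\^o's formula gives
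\[
\E\int\xi^2\,d\hat m^n_\tau\le\int\xi^2\,dm^n+(a+a^2)\tau.
\]
We can therefore choose realizations whose second moments are at most twice this bound, and for which $\Phi_{\hat m^n_\tau}\to P_\tau\Phi_m$ on a countable dense set. Any weak limit point serves as $m_\tau$. It is unique because $-\varphi'/\varphi$ is its Cauchy transform. Continuity follows from uniqueness and the moment bound.

The modulus $|\Phi_{m_\tau}(y+\ii\eta)|$ increases as $\eta\downarrow0$, so $\varphi$ has no real zeros. The Cauchy transform thus extends continuously to $\R$, and Stieltjes inversion gives the density.

\subsection{Proof of Lemma~\ref{L_density}}

By \eqref{chi} and Lemma~\ref{L_flow},
\[
\chi_y(u)=e^{\ii uy-u^2\tau/2}\exp\left(-\int\log\Big(1+\frac{\ii u\tau}{y-\xi}\Big)m_\tau(d\xi)\right).
\]
For $s\in\R$ and $a>0$, $(1+\ii us)^{-a}$ is the characteristic function of a multiple of a gamma variable. The right-hand side is thus a pointwise limit of characteristic functions on $\R$. It is continuous because $\rho$ is locally bounded, so L\'evy's theorem provides $\zeta$. (Its law is an extended generalized gamma convolution in the sense of Thorin; see \cite{Bon}.)

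Fourier inversion and \eqref{S} give $f=-\Im S_y/\pi$, and hence $\partial_iU=f_i$. Since $Q'=-S_y$ and $\Im Q(-\infty)=0$, we have $\Im Q=\pi q$. Next, $\int S_y\,dm=-P_\tau[\Phi'](y)/\varphi(y)=G(y)$, whose imaginary part gives $\int f\,dm=\rho(y)$. The last two bounds follow from $|\chi_y(u)|\le e^{-u^2\tau/2}$.

\subsection{Proof of Lemma~\ref{L_gram}}

We first prove that for $z,z'\in\overline\H$,
\begin{equation}\label{gram}
\int S_z\overline{S_{z'}}\,dm=\frac1\tau-\int_0^\infty\Big(2u-\frac{\ii(z-\bar z')}\tau\Big)\chi_z(u)\overline{\chi_{z'}(u)}\,du.
\end{equation}
Write the left-hand side as a double integral over $w\in\R+\ii$ and $w'\in\R-\ii$. With $\Phi^*(w')=\overline{\Phi(\bar w')}$, partial fractions give
\[
\Phi(w)\Phi^*(w')\int\frac{m(d\xi)}{(w-\xi)(w'-\xi)}=\frac{(\partial_w-\partial_{w'})[\Phi(w)\Phi^*(w')]}{w-w'}.
\]
Integrate by parts against the Gaussian factor $\exp(-[(z-w)^2+(\bar z'-w')^2]/2\tau)$. This replaces the last expression by
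\[
\Phi(w)\Phi^*(w')\left(\frac1\tau-\frac{z-\bar z'}{\tau(w-w')}+\frac2{(w-w')^2}\right).
\]
Inserting $(w-w')^{-1}=-\ii\int_0^\infty e^{\ii u(w-w')}du$ and $(w-w')^{-2}=-\int_0^\infty ue^{\ii u(w-w')}du$ proves \eqref{gram}.

By \eqref{chi}, $-\partial_u|\chi_z|^2=2\Im\omega(z+\ii u\tau)|\chi_z|^2$. Therefore
\begin{equation}\label{one}
2\int_0^\infty\big(\Im z+u\tau+\tau k(z+\ii u\tau)\big)|\chi_z(u)|^2du=1.
\end{equation}
Together with \eqref{gram}, this gives the identity in \eqref{G1} and the bound $1/\tau$. The other bound follows from \eqref{one} and $k(z+\ii u\tau)\le(\Im z+u\tau)k(z)/\Im z$.

Expanding the square with \eqref{gram}, and dropping the term $-2\int u|\chi_z-\chi_{z'}|^2$, we get
\begin{equation}\label{diff}
\frac\tau2\|S_z-S_{z'}\|^2\le|z-\bar z'|\int_0^\infty|\chi_z\chi_{z'}|-\Im z\int_0^\infty|\chi_z|^2-\Im z'\int_0^\infty|\chi_{z'}|^2.
\end{equation}
Taking $z'=y$ and using $|\chi_z|\le1$ and \eqref{decay} proves \eqref{G2}.

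Now let $e(\eta)=\int_0^\infty|\chi_{y+\ii\eta}|^2$. For $z=y+\ii\eta$ and $z'=y+\ii\eta'$, \eqref{diff} and the Cauchy--Schwarz inequality yield
\[
0\le\big(\sqrt{e(\eta)}-\sqrt{e(\eta')}\big)\big(\eta'\sqrt{e(\eta')}-\eta\sqrt{e(\eta)}\big).
\]
This rules out $e(\eta')>e(\eta)$ for $\eta'>\eta$, so $e$ is nonincreasing. By \eqref{decay}, $\tau e'=2Ye-1$. Hence $2Y(\eta)\le1/e(\eta)\le1/e(\eta')$. Finally $A\le4A(\eta')$ on $[\eta',2\eta']$, so
\[
e(\eta')\ge\frac{\eta'}\tau\int_0^1\exp(-8A(\eta')s)\,ds\ge\frac{\eta'}{\tau(1+8A(\eta'))}.
\]
This proves \eqref{G3}.

\subsection{Proof of Lemma~\ref{L_pointwise}}

Let $w_0=\Re\omega(y+\ii D)$, so that $d(\xi)$ is comparable to $|\xi-w_0|+L$. Write $\tilde\chi(u)=e^{-\ii uw_0}\chi_y(u)=e^{\ii\Theta(u)}$, where $\Theta'(u)=\omega(y+\ii u\tau)-w_0$. The integral formula for $G$ gives
\[
|\omega^{(j)}(y+\ii\eta)|\le j!\,Y(\eta)/\eta^j,\qquad j\ge1.
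\]
For $\eta\le D$ we have $Y(\eta)\lesssim L$ by \eqref{G3}. Thus, for $uL\le1$,
\[
|\Theta'(u)|\lesssim L\big(1+|\log(uL)|\big),\qquad u^j|\Theta^{(j)}(u)|\lesssim1\quad(1\le j\le5).
\]
For $\eta\ge D$ we have $Y(\eta)/\eta\le10L/D$. Thus $u^j|\Theta^{(j)}(u)|\lesssim(uL)^2$ for $uL\ge1$ and $1\le j\le5$. With \eqref{decay} this gives, for all $u>0$,
\begin{equation}\label{symbol}
|1-\tilde\chi(u)|\lesssim(uL)^{1/2},\qquad u^j|\tilde\chi^{(j)}(u)|\lesssim1\quad(0\le j\le5).
\end{equation}
The first bound and the truncation inequality for characteristic functions give $\P(|\zeta-w_0|>sL)\lesssim s^{-1/2}$. This proves the moment bound.

Next we show that $|S_y^{(j)}|\lesssim d^{-j-1}$ for $0\le j\le3$. By \eqref{S} we must bound $\int_0^\infty u^je^{-\ii us}\tilde\chi(u)\,du$, where $s=\xi-w_0$. It is $O(L^{-j-1})$ by \eqref{decay}. For a bound in terms of $s$, split the integral with a smooth cutoff at $u\asymp1/|s|$. The lower part is $O(|s|^{-j-1})$. In the upper part, $j+2$ integrations by parts and \eqref{symbol} give the bound $C|s|^{-j-2}\int_{1/|s|}^\infty u^{-2}du=C|s|^{-j-1}$, as required.

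On $[\xi-d(\xi)/2,\xi]$ we now have $0\le q\le q(\xi)$ and $|q''''|\lesssim d(\xi)^{-4}$. The four-point backward difference formula with step $h=q(\xi)^{1/4}d(\xi)/6$ gives
\[
f(\xi)\lesssim q(\xi)/h+h^3/d(\xi)^4\lesssim q(\xi)^{3/4}/d(\xi).
\]
(If $q(\xi)=0$, then $f(\xi)=0$.)

To bound $I$, take $z=y+\ii D$. Integrating $\partial_u(e^{-\ii u\xi}\chi_z(u))$ over $u\ge0$ and comparing with \eqref{S} gives
\[
|(\omega(z)-\xi)S_z(\xi)-1|\le\int_0^\infty|\omega(z+\ii u\tau)-\omega(z)||\chi_z(u)|\,du\le\int_0^\infty\frac{10L^2u\,du}{(1+uL)^{10}}<\frac12.
\]
So $1/d\le2|S_z|$, and \eqref{G1} yields $I\le4\min\{1,\tau k(y+\ii D)/D\}$. If $\sqrt\tau\,k(y+\ii\sqrt\tau)\le1$, then $A(\sqrt\tau)\le2$ and so $D\ge\sqrt\tau$. In that case $\tau k(y+\ii D)/D\le\sqrt\tau\,k(y+\ii\sqrt\tau)$, which completes the proof.

\subsection{Proof of Lemma~\ref{L_removal}}

Let $p=\theta n_0\le\theta^{1/6}\le1/4$ and $R(w)=\prod_{i\le n_0}(w-x_i)^\theta$, extended continuously to $\overline\H$. We claim that
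\begin{equation}\label{rep}
\Ecal[R^\lambda]=\E[R(\zeta)^\lambda],\qquad\lambda\in[0,1].
\end{equation}
For $\Im\xi<0$ we have $\Ecal[1/(\cdot-\xi)]=\E[1/(\zeta-\xi)]$, since both sides equal the integral in \eqref{S}. For $0<s<1$, the function $h=R(\cdot+\ii s)^\lambda$ satisfies Cauchy's formula
\[
h(w)=\frac1{2\pi\ii}\int_{\R-\ii s/2}h(\xi)\Big(\frac1{\xi-w}-\frac1{\xi+\ii}\Big)d\xi,\qquad w\in\overline\H.
\]
For fixed $s$ and $x$, the integral of the modulus is $O((1+|w|)^{1/3})$. By Lemma~\ref{L_pointwise}, Fubini's theorem applies and gives $\Ecal[h]=\E[h(\zeta)]$. Letting $s\downarrow0$ proves \eqref{rep}.

Let $m^\lambda=m-\lambda\theta\sum_{i\le n_0}\delta_{x_i}$, which is a nonnegative measure. The left-hand side of \eqref{rep} equals $P_\tau\Phi_{m^\lambda}(y)/\varphi(y)$. By Lemma~\ref{L_flow}, a determination of its argument that is continuous in $\lambda$ and vanishes at $\lambda=0$ is $\pi\theta U-\pi m^\lambda_\tau((y,\infty))$. The right-hand side stays in the sector $0\le\arg\le\pi/4$. Therefore
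\[
0\le\arg\E[R(\zeta)]\le\pi\theta U.
\]
Put $M=\#\{i\le n_0:x_i>\zeta\}$, so that $\E[M]=\sum_{i\le n_0}q_i$. Since $\Im R(\zeta)=|R(\zeta)|\sin(\pi\theta M)\ge2\theta M|R(\zeta)|$, we obtain
\begin{equation}\label{weighted}
\E[M\tilde R]\le\frac\pi2U\,\E[\tilde R],\qquad\text{where}\quad\tilde R=\prod_{i\le n_0}\Big(\frac{|\zeta-x_i|}{d(x_i)}\Big)^\theta.
\end{equation}

It remains to remove the weight $\tilde R$. For every $\xi\in\R$ we have $\E[(|\zeta-\xi|/d(\xi))^{\pm1/4}]\lesssim1$. For the positive power, this follows from $|\zeta-\xi|\le d(\zeta)+d(\xi)$ and Lemma~\ref{L_pointwise}. For the negative power, it holds because $f\lesssim1/d(\xi)$ within distance $d(\xi)/2$ of $\xi$. The inequality between arithmetic and geometric means now gives $\E[\tilde R^{\pm1/(4p)}]\lesssim1$. Hence $\E[\tilde R]\lesssim1$ and $\P(\tilde R<1/2)\lesssim2^{-1/(4p)}$. By \eqref{weighted},
\[
\E[M]\le2\,\E[M\tilde R]+n_0\,\P(\tilde R<1/2)\lesssim U+\theta^{-5/6}\,2^{-\theta^{-1/6}/4}\lesssim1+U.
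\]

The bound on $q_i$ follows because $q_1\ge q_2\ge\cdots$. For $i>n_0$ it reads $q_i\lesssim(1+U)\theta^{5/6}$. Lemma~\ref{L_pointwise} then gives
\[
\tau\sum_{i>n_0}f_i^2\lesssim(1+U)^{3/2}\theta^{5/4}\,I/\theta\lesssim(1+U)^{3/2}\theta^{1/4}.
\]
Adding $\tau\sum_{i\le n_0}f_i^2\lesssim\sum_{i\le n_0}q_i$ bounds $J$. The last assertion follows from $q_1\le q_l+C(x_1-x_l)/\sqrt\tau$, valid for every $l$.

\subsection{Proof of Lemma~\ref{L_scale}}

Lemma~\ref{L_pointwise} gives $J\lesssim I\lesssim(\sqrt\tau\,k(y+\ii\sqrt\tau))^{1/2}$. For the other half of the bound on $J$, let $h>0$. Since $m_\tau((y,\infty))\le1$, there is $y'\in[y,y+h]$ with $\rho(y')\le1/h$. Lemma~\ref{L_density} at level $y'$ gives $\|\Im S_{y'}\|^2\lesssim\rho(y')/\sqrt\tau$. By \eqref{G2},
\[
J\lesssim\tau\|S_y-S_{y'}\|^2+\tau\|\Im S_{y'}\|^2\lesssim hD/\tau+\sqrt\tau/h.
\]
The choice $h=\tau^{3/4}D^{-1/2}$ yields $J\lesssim(D/\sqrt\tau)^{1/2}$.

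To bound $K$, note that \eqref{dual} implies
\begin{equation}\label{cov}
\partial_l\Ecal[h]=\theta\big(\Ecal[h/(\cdot-x_l)]-\Ecal[h]S_y(x_l)\big)
\end{equation}
for functions $h$ that do not depend on $x$. Frullani's formula $\log(w-\xi)=\ii\pi/2+\int_0^\infty(e^{-u}-e^{\ii u(w-\xi)})\,du/u$ then gives
\[
\partial_lQ(\xi)=-\theta\int_0^\infty e^{-\ii u\xi}\chi_y(u)\big(S_{y+\ii u\tau}(x_l)-S_y(x_l)\big)\frac{du}u.
\]
By Minkowski's inequality, $(K/\tau)^{1/2}\le\int_0^\infty g(u)\,du/u$, where $g(u)=|\chi_y(u)|\,\|S_{y+\ii u\tau}-S_y\|$.

We have two bounds on $g$. First, $g(u)\lesssim|\chi_y(u)|(u/L)^{1/2}$ by \eqref{G2}. Second, $\chi_y(u)\chi_{y+\ii u\tau}(s)=\chi_y(u+s)$, so the identity in \eqref{G1} gives $|\chi_y(u)|\|S_{y+\ii u\tau}\|\le\|S_y\|$. Thus $g\le2\|S_y\|\lesssim(I/\tau)^{1/2}$. Integrating the geometric mean of the two bounds, with the help of \eqref{decay}, we find
\[
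(K/\tau)^{1/2}\lesssim L^{-1/2}(I/\tau)^{1/4}.
\]
That is, $K\lesssim I^{1/2}D/\sqrt\tau\lesssim\alpha^{1/2}$.

\subsection{Proof of Lemma~\ref{L_ito}}

By \eqref{dual}, $(\partial_t+\Lcal)\varphi(z)=0$, which gives the first formula. Write $S=S_y$. Taking imaginary parts at $z=y$ gives the second formula, with $b=-\int f\Re S\,dm$. The bound on $b$ follows from \eqref{G1}.

For fixed $\xi$, \eqref{dual} also gives
\[
(\partial_t+\Lcal)\big(\varphi(y)Q(\xi)\big)=P_\tau\left[-\frac{\Phi'}{\cdot-\xi}+\frac\Phi{2(\cdot-\xi)^2}\right](y).
\]
Using partial fractions and the product rule for $\Lcal$, we obtain
\[
(\partial_t+\Lcal)Q(\xi)=\theta\sum_l\frac{S(\xi)-S(x_l)}{\xi-x_l}+\frac12S'(\xi)-\theta\sum_lS(x_l)\,\partial_lQ(\xi).
\]
When $\xi=x_i$ moves with the particle, the drift gains the terms
\[
-\frac12S'(x_i)-\theta\sum_{l\ne i}\frac{S(x_i)}{x_i-x_l}+\partial_\xi\partial_iQ(x_i).
\]
By \eqref{cov}, the last of these equals $\theta(S(x_i)^2-S'(x_i))$. All terms containing $S'$ cancel, and the drift of $Q(x_i)$ is
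\[
-\theta\sum_{l\ne i}\frac{S(x_l)}{x_i-x_l}+\theta S(x_i)^2-\theta\sum_lS(x_l)\,\partial_lQ(x_i).
\]
Taking imaginary parts proves the third formula, with
\[
c_{il}=\frac1\pi\Im\partial_lQ(x_i),\qquad b_i=-2\theta f_i\Re S(x_i)-\frac\theta\pi\Im\sum_lS(x_l)\,\partial_lQ(x_i).
\]
The stated bounds follow from the Cauchy--Schwarz inequality, $|S|\lesssim\tau^{-1/2}$, and $\|S\|\le\tau^{-1/2}$.

The limit of $U$ as $t\uparrow T$ follows from the continuity in Lemma~\ref{L_flow}. For $q_i$, move the contour in $P_\tau$ to $w=y+s+\ii\min\{|s|/2,1\}$, $s\in\R$. For $t$ near $T$ this path stays away from the particles. On it the heat kernel has integral one and modulus at most $\tau^{-1/2}e^{-3s^2/8\tau}$, so it is an approximate identity. Hence $Q(X^i_t)\to\log(y-X^i_T+\ii0)$, which gives the claim.

\section{Proof of Theorem~\ref{T_precise}}\label{S_proof}

By enlarging the constants, we may assume that $\theta$ is smaller than a constant depending only on $r$. Put
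\[
\eps=\theta^{1/100},\qquad\delta=\eps^6.
\]
A subscript $t$ means that an object from Section~\ref{S_lemmas} is evaluated at $x=X_t$ and $\tau=T-t$, and we display the level when needed. In particular, $U_0(y)=N\mu_T((y,\infty))$.

\paragraph{Step 1: reduction to generating functions.}

Given weights $\lambda_j\ge0$ with $\sum_{j\in[r]}\lambda_j\le1$, and $y\in\R^r$, let
\[
\Gamma(y)=\E\bigg[\prod_{i=1}^N\Big(1-\sum_{j=1}^r\lambda_j\mathbf1_{\{X^i_T>y_j\}}\Big)\bigg].
\]
This is nondecreasing in each $y_j$. In Steps 2--5 we prove that if $U_0(y_j)\le1/\eps$ for all $j$, then
\begin{equation}\label{goal}
\Big|\Gamma(y)-\exp\Big(-\sum_j\lambda_jU_0(y_j)\Big)\Big|\lesssim\eps_*:=\eps\log(1/\theta)+\Delta.
\end{equation}

Let us deduce the theorem. Take $y_1\le\dots\le y_r$, $s\in[0,1/2]^r$, and $\lambda_j=s_1\cdots s_{j-1}(1-s_j)$. Then $\Gamma(y)=\E[\prod_js_j^{n(y_j)}]$, where $n(y)=\#\{i:X^i_T>y\}$. For these weights \eqref{goal} holds without restriction on $y$. Indeed, if $U_0(y_1)>1/\eps$, choose $y'>y_1$ with $U_0(y')=1/\eps$. Then $\Gamma(y)\le\E[2^{-n(y')}]\lesssim\eps_*$, and the exponential in \eqref{goal} is at most $e^{-1/(2\eps)}$.

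The corresponding generating function for the i.i.d.\ sample is $(1-\sum_j\lambda_jU_0(y_j)/N)^N$. It is within $C/N\le C\Delta$ of the same exponential. Taking $r=1$ and $s=0$ proves the assertion about the maximum.

For general $r$, the difference of the two generating functions is a polynomial in $s$. It is bounded by $2$ on the unit polydisc and by $C\eps_*$ on $[0,1/2]^r$. The two-constants theorem, applied in one variable at a time, bounds it by $C\eps_*^c$ on $\{\max_j|s_j|\le3/4\}$, with $c=c(r)>0$. Cauchy's estimates then give the same bound, up to a constant, for each coefficient of degree less than $r$ in every variable. Since $\{X^j_T\le y\}=\{n(y)<j\}$, the theorem follows.

\paragraph{Step 2: each level has a single time scale.}

Let $\psi(a)=\min\{\eps,\theta^{-1}a^{1/8}\}$ and fix $y\in\R$. We construct a number $w>0$ and a stopping time $\sigma_y\le T$ with $\P(\sigma_y<T)\lesssim\theta$ such that
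\begin{equation}\label{window}
\sup_{|y'-y|\le w}|U_0(y')-U_0(y)|\lesssim\theta,\qquad\frac1w\int_{y-w}^{y+w}\int_0^{\sigma_y}\psi(\alpha_t(y'))\,\frac{dt}\tau\,dy'\lesssim\eps\log\frac1\theta.
\end{equation}

Define $D_*$ by $A_0(y,D_*)=20$. Put $w=\theta^2D_*$, $z_1=y+\ii D_*$, $z_2=y+3\ii D_*$, and
\[
\Lambda_t=\log\left|\frac{\varphi_t(z_1)}{\varphi_t(z_2)}\right|=\int_{D_*}^{3D_*}k_t(y+\ii\eta)\,d\eta.
\]
Let $\sigma_y$ be the first time that $|\Lambda_t-\Lambda_0|\ge1$, or $T$ if there is no such time before $T$.

Consider $t<\sigma_y$. Since $A_0(y,\eta)\le20(\eta/D_*)^2$ for $\eta\ge D_*$, we have $\Lambda_t\le81$. As $\eta k_t(y+\ii\eta)$ increases in $\eta$, it follows that $D_*k_t(z_1)\lesssim1$. Also,
\[
A_t(y,3D_*)\log3\ge\int_{D_*}^{3D_*}A_t(y,\eta)\frac{d\eta}\eta\ge\int_{D_*}^{3D_*}A_0(y,\eta)\frac{d\eta}\eta-1\ge19\log3.
\]
Moving the level from $y$ to $y'$ changes $A(\eta)$ by at most the factor $(1+|y-y'|/\eta)^2$, and $19/(4/3)^2>10$. Thus, for $t<\sigma_y$,
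\begin{equation}\label{good}
D_*k_t(z_1)\lesssim1,\qquad D_t(y')\le3D_*\quad\text{for }|y'-y|\le D_*.
\end{equation}

By \eqref{G1}, \eqref{G2} and \eqref{good}, before $\sigma_y$ we have
\[
\|S_{z_1}\|+\|S_{z_2}\|\lesssim\min\{\tau^{-1/2},D_*^{-1}\},\qquad\|S_{z_1}-S_{z_2}\|\lesssim\min\{D_*/\tau,D_*^{-1}\}.
\]
By Lemma~\ref{L_ito}, the drift and the quadratic variation rate of $\Lambda$ are then $O(\theta\min\{D_*\tau^{-3/2},D_*^{-2}\})$. The integral of this over $\tau>0$ is $O(\theta)$, so Doob's inequality gives $\P(\sigma_y<T)\lesssim\theta$.

For $|y'-y|\le D_*$ we have $A_0(y',D_*)\le80$. Letting $\eta\to0$ in \eqref{G3} gives $\rho_0(y')\lesssim1/D_*$. Since $U_0'=-\rho_0/\theta$, this proves the first part of \eqref{window}.

For the second part, suppose $\sqrt\tau\le D_*$. Integrating the Poisson kernel gives
\[
\int_{y-D_*}^{y+D_*}k_t(y'+\ii\sqrt\tau)\,dy'\lesssim D_*k_t(z_1)\lesssim1.
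\]
For $\sqrt\tau>D_*$ we use the bound on $D_t(y')$ in \eqref{good} instead. In both cases, the average of $\alpha_t(y')$ over $|y'-y|\le w$ is at most $C\theta^{-2}\min\{s,1/s\}^{1/2}$, where $s=\tau/D_*^2$. Since $\psi$ is concave, the second expression in \eqref{window} is at most
\[
C\int_0^\infty\min\big\{\eps,\ \theta^{-2}\min\{s,1/s\}^{1/16}\big\}\frac{ds}s\lesssim\eps\log\frac1\theta.
\]

\paragraph{Step 3: the interpolating process.}

Let $y\in\R^r$ satisfy $U_0(y_j)\le1/\eps$ for all $j$, and let $w_j$ and $\sigma_{y_j}$ be given by Step~2. Fix $y'\in\R^r$ with $|y_j'-y_j|\le w_j$. A superscript $j$ refers to the level $y_j'$. For the rest of the proof, $U,q,f,b,b_i,c_{il}$ denote the weighted sums $U=\sum_j\lambda_jU^j$, $q=\sum_j\lambda_jq^j$, and so on, while $J=\sum_jJ^j$ and $K=\sum_jK^j$. The formulas and bounds for $dU$ and $dq_i$ in Lemma~\ref{L_ito} remain valid for these sums.

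Choose a smooth function $F:[0,1]\to[0,1]$ with
\[
F=1\text{ on }[0,\delta],\qquad F(q)=(1-q)e^q\text{ on }[2\delta,1],\qquad|F''|\lesssim1.
\]
This is possible because $(1-q)e^q=1+O(q^2)$. Define
\[
V_t=e^{-U}\prod_{i=1}^NF(q_i)\in[0,1],\qquad t<T.
\]
Let $\sigma$ be the minimum of the $\sigma_{y_j}$ and the first time that some $U^j$ reaches $\eps^{-2}$. Before $\sigma$, Lemmas~\ref{L_removal} and~\ref{L_scale} give
\begin{equation}\label{JK}
J\lesssim\eps^{97},\qquad J+K\lesssim\sum_j(\alpha^j)^{1/2}\lesssim1.
\end{equation}
Call a particle \emph{heavy} if it belongs to $\Hcal=\{i:q_i\ge\delta/2\}$. By Lemma~\ref{L_removal}, before $\sigma$ every $i\in\Hcal$ satisfies $i\lesssim\eps^{-8}$. In particular $|\Hcal|\lesssim\eps^{-8}$ and $\Hcal\subset[n_0]$.

\paragraph{Step 4: estimating the drift.}

Let $\mathcal D$ be the drift of $V$. We claim that for almost every $t<\sigma$,
\begin{equation}\label{drift}
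\tau(|\mathcal D|+|b|)\lesssim\sum_j\psi(\alpha^j).
\end{equation}
Write $F_i=F(q_i)$, and similarly $F_i'$ and $F_i''$. Let $V^{(i)}$ and $V^{(il)}$ denote $V$ with the factor $F_i$, respectively $F_iF_l$, omitted. These lie in $[0,1]$. By Lemma~\ref{L_ito},
\[
\mathcal D=\underbrace{\sum_iV^{(i)}f_i^2\Big(\frac{F_i}2-F_i'+\frac{F_i''}2\Big)}_{\mathcal D_1}+\underbrace{\theta\sum_{i\ne l}V^{(il)}\frac{F_i'F_lf_l}{x_i-x_l}}_{\mathcal D_2}+\mathcal D_3.
\]
Here $\mathcal D_3$ consists of $-Vb$, of $\sum_iV^{(i)}F_i'b_i$, and of the covariation terms that contain some $c_{il}$.

Derivatives of $F$ occur only for heavy particles. Since $\tau\sum_lf_l^2\lesssim J/\theta$ and $\tau\sum_lc_{il}^2\lesssim\theta K$, the Cauchy--Schwarz inequality gives
\[
\tau|\mathcal D_3|\lesssim J^{1/2}+|\Hcal|(J^{1/2}+\theta K^{1/2})+|\Hcal|^2\big((JK)^{1/2}+\theta K\big).
\]

In $\mathcal D_1$ the bracket is bounded. It vanishes when $q_i\ge2\delta$, because $(1-q)e^q$ solves $F-2F'+F''=0$. If $q_i<2\delta$, then $\lambda_jq_i^j<2\delta$ for each $j$, and Lemma~\ref{L_pointwise} gives $\tau f_i^2\lesssim\sum_j\lambda_j^2(q_i^j)^{3/2}\lesssim\delta^{1/2}\sum_jq_i^j$. We use this for $i\le n_0$ and apply Lemma~\ref{L_removal} to get
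\[
\tau|\mathcal D_1|\lesssim\delta^{1/2}\eps^{-2}+\eps^{-3}\theta^{1/4}\lesssim\eps.
\]
We also have the trivial bound $\tau|\mathcal D_1|\lesssim J/\theta$.

In $\mathcal D_2$ only indices $i$ with $q_i>\delta$ contribute. Suppose first that $l\notin\Hcal$. Then $q^j(x_i)-q^j(x_l)\ge\delta/2$ for some $j$. Since $f^j\lesssim1/d^j$ and $d^j$ is $1$-Lipschitz, this forces $x_i-x_l\gtrsim\delta\,d^j(x_l)$. Such pairs therefore contribute at most
\[
C\frac{|\Hcal|}\delta\sum_j\int\frac f{d^j}\,dm\lesssim\frac{|\Hcal|}{\delta\tau}\sum_j(JI^j)^{1/2}\lesssim\frac{|\Hcal|\,J^{1/2}}{\delta\tau}.
\]
If both $i$ and $l$ are heavy, we combine the terms $(i,l)$ and $(l,i)$. We have $0\le f\lesssim\tau^{-1/2}$ and $|f''|\lesssim\tau^{-3/2}$. By the elementary inequality $(f')^2\le2f\sup|f''|$ for nonnegative functions, $\sqrt f$ is Lipschitz with constant $C\tau^{-3/4}$. The functions $F\circ q$ and $F'\circ q$ are Lipschitz with constant $C\tau^{-1/2}$. Hence
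\[
\left|\frac{F_i'F_lf_l-F_l'F_if_i}{x_i-x_l}\right|\lesssim\frac{f_l}{\sqrt\tau}+\left|\frac{f_i-f_l}{x_i-x_l}\right|\lesssim\frac{\sqrt{f_i}+\sqrt{f_l}}{\tau^{3/4}}\lesssim\frac{(J/\theta)^{1/4}}\tau.
\]
The heavy pairs thus contribute at most $C|\Hcal|^2J^{1/4}/\tau$ to $\mathcal D_2$.

Altogether,
\[
\tau(|\mathcal D|+|b|)\lesssim\min\{\eps,J/\theta\}+\eps^{-16}\big(J^{1/4}+\theta K^{1/2}\big).
\]
By \eqref{JK}, the right-hand side is both $O(\eps)$ and $O(\theta^{-1}\sum_j(\alpha^j)^{1/8})$. This proves \eqref{drift}. The same bound holds for the drift $b^j$ of each $U^j$, since $\tau|b^j|\le J^{1/2}$.

\paragraph{Step 5: conclusion.}

Put
\[
\mathcal R(y')=\sum_j\E\left[\int_0^{\sigma_{y_j}}\psi(\alpha^j_t)\,\frac{dt}\tau\right].
\]
Each $U^j$ is nonnegative and starts below $2/\eps$. The expected integral of $|b^j|$ up to $\sigma$ is $O(\mathcal R(y'))$. By optional stopping and Fatou's lemma, the probability that $\sigma<T$ and $U^j_\sigma=\eps^{-2}$ is at most $C\eps^2(\eps^{-1}+\mathcal R(y'))$. Together with Step~2, this gives
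\[
\P(\sigma<T)\lesssim\eps+\mathcal R(y').
\]

For almost every $y'$, almost surely no $X^i_T$ equals any $y_j'$. Put $g_i=\sum_j\lambda_j\mathbf1_{\{X^i_T>y_j'\}}$. By Lemma~\ref{L_ito}, $V_t$ converges as $t\uparrow T$ to $V_T=\prod_ie^{-g_i}F(g_i)$. Moreover,
\[
\Big|V_T-\prod_i(1-g_i)\Big|\lesssim e^{-\sum_ig_i}\sum_{i:\,g_i<2\delta}g_i^2\lesssim\delta.
\]
At time zero, Lemma~\ref{L_removal} and the inclusion $\Hcal\subset[n_0]$ give
\[
|V_0-e^{-U_0}|\lesssim e^{-U_0}\sum_{i\le n_0}q_i^2\lesssim e^{-U_0}(1+U_0)^2(\Delta+\theta^{5/6})\lesssim\Delta+\theta^{5/6}.
\]
Since $V$ is bounded, stopping at $\sigma$ and using \eqref{drift} yields $|\E[V_T]-V_0|\lesssim\P(\sigma<T)+\mathcal R(y')$. Combining these estimates with the first part of \eqref{window}, we get
\[
\Big|\Gamma(y')-\exp\Big(-\sum_j\lambda_jU_0(y_j)\Big)\Big|\lesssim\eps+\Delta+\mathcal R(y').
\]

By monotonicity, $\Gamma(y)$ lies between the averages of $\Gamma(y')$ over the boxes $\prod_j[y_j-w_j,y_j]$ and $\prod_j[y_j,y_j+w_j]$. By \eqref{window}, the average of $\mathcal R$ over either box is $O(\eps\log(1/\theta))$. This proves \eqref{goal}, and with it Theorem~\ref{T_precise}. Theorem~\ref{T_main} follows from Theorem~\ref{T_precise} and Corollary~\ref{C_GbE}(ii). \qed

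\end{document}
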